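# Optimal Recovery in the Latent Space Model over Arbitrary Metric Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Place $n$ vertices anywhere in a metric space, and join each pair independently with probability $c\,f(\text{distance})$ for a decreasing function $f$. We ask how accurately the distances can be recovered from the graph in polynomial time when nothing is known about the space.

Suppose that $1-f(x)$ has order $x^\gamma$ near zero, and that the ball of radius $s$ around a vertex holds $N(s)$ vertices. We give a polynomial-time algorithm that recovers the distances from that vertex, up to the range of $f$, with error $O(r)$ whenever
$$c\,s^{2\gamma}N(s)\gtrsim \log n+N(Ks)/N(s)\qquad\text{for all } r\le s\le 1 .$$
Here $K$ is a constant. The algorithm also outputs valid error bars.

Both terms on the right are needed: the first information-theoretically, and the second, up to a factor $n^{o(1)}$, under the $k$-partite planted clique conjecture. For doubling measures on bounded spaces the second term is bounded, so there is no gap between statistical and computational limits, and our error bars are optimal on every instance. The previous algorithm for general metric spaces took time exponential in $1/(cr^2)$. In geodesic spaces we also learn an unknown $f$ together with the metric, with no loss in the order of the error.

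## 1 Introduction

Many networks are shaped by hidden attributes of their nodes, and a basic task is to infer these attributes from the edges. The task is best understood in the *stochastic block model* [1]. Suppose that $n$ vertices form clusters of size $N$, with edge probability $c\le 1/2$ inside a cluster and $c(1-t)$ between clusters. Exhaustive search finds the clusters when $ct^2N\gtrsim\log n$, and convex programming finds them when $ct^2N\gtrsim \log n+n/N$ [9]. The extra term $n/N$ is the *Kesten–Stigum threshold*, up to a constant.

The *latent space model* of Hoff, Raftery and Handcock [13] replaces clusters by points of a metric space. Chen, Kannan and Khanna [8] gave recovery algorithms for uniformly random points on a segment, with two specific edge probability functions. They asked for extensions to other metric spaces and other functions. They also asked whether the function can be learned along with the hidden attributes.

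Most work on such questions relies on a particular geometry. There are results for one-dimensional spaces [12], Euclidean domains [3, 10], small-world graphs [2] and manifolds [11, 14, 15]. Fefferman, Marty and Ren [11] allow an unknown function, at the price of a logarithmic factor in the error.

The closest work is by Huang, Jiradilok and Mossel [16]. They sample vertices from an arbitrary metric measure space whose balls of radius $r$ have measure at least $\phi$, and take $f$ bi-Lipschitz near zero. They show that error $O(r)$ is achievable when $cr^2n\phi\gtrsim\log n$, and that this is sharp in the worst case. Their algorithm uses exhaustive search, and its running time is exponential in $1/(cr^2)$. They suggest that a statistical–computational gap appears beyond the Riemannian setting.

We locate this gap. It is governed by a local version of the Kesten–Stigum term, namely the growth rate of balls, and smoothness plays no role. For example, there is no gap for Ahlfors-regular fractals or for balls in the Heisenberg group.

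### 1.1 Problem Statement and Results

Let $V$ be a set of $n$ vertices with an arbitrary pseudometric $d$, so distinct vertices may be at distance zero. The graph $G$ contains each pair $uv$ independently with probability $c\,f(d(u,v))$. The number $c\in(0,1]$ is known and may depend on $n$.

Fix constants $\gamma,\Lambda\ge1$. We call $f:[0,\infty)\to[0,1]$ *regular* if it is non-increasing, $f(0)=1$, and
$$1-f(y)\le\Lambda y^\gamma,\qquad f(x)-f(y)\ge\Lambda^{-1}(y-x)^\gamma\qquad(0\le x\le y\le1).$$
The functions $e^{-x}$ and $1/(1+x)$ of [8] are regular with $\gamma=1$, and $e^{-x^2}$ is regular with $\gamma=2$. We put $f(x)=1$ for $x<0$. Since $f$ may be constant beyond $1$, our target is $\bar d=\min\{d,1\}$.

Let $\Delta$ be the largest expected degree, and define
$$N_u(s)=|\{z:\bar d(u,z)\le s\}|,\qquad \kappa_u(s)=\frac{\min\{N_u(Ks),\,\Delta/c\}}{N_u(s)} .$$
A radius $r\in(0,1]$ is *admissible at $u$* if
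$$c\,s^{2\gamma}N_u(s)\ \ge\ C_0\big(\log n+\kappa_u(s)\big)\qquad\text{for all }s\in[r,1].\tag{1}$$
The constants $K$ and $C_0$ depend only on $\gamma$ and $\Lambda$. They are fixed in Section 3.3.

**The algorithm.** For every vertex $u$, we recover all distances $\bar d(u,\cdot)$ to within a constant times any radius admissible at $u$ (Theorem 1). The algorithm is told nothing about the space. It reports an error bar for each vertex, which is valid whether or not (1) holds.

Suppose the vertices are sampled from a measure as in [16]. By the Chernoff bound, $r$ is admissible everywhere with high probability once
$$cr^{2\gamma}n\phi\gtrsim\log n+1/\phi .$$
If the measure is doubling and the diameter is bounded, the term $1/\phi$ can be dropped. For $\gamma=1$, $c=1/2$ and bounded diameter, the errors have the following orders.

| Measure of balls of radius $r$ | Best possible error over the class | Our error in polynomial time |
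|---|---|---|
| $\asymp r^k$ | $(\log n/n)^{1/(k+2)}$ (Theorem 4) | $(\log n/n)^{1/(k+2)}$ |
| $\gtrsim r^k$ | $(\log n/n)^{1/(k+2)}$ [16] | $n^{-1/(2k+2)}$ |

**Lower bounds.** For $c\le1/2$ the term $\log n$ is necessary in a strong sense. When balls grow at a bounded rate, no algorithm with valid error bars beats ours by more than a constant factor, even on a single instance (Theorem 4). The term $\kappa_u$ is necessary for polynomial-time algorithms, up to a factor $n^{o(1)}$, if the $k$-partite planted clique conjecture holds (Theorem 5).

**Additional structure.** Better rates are possible when the space is known to have more structure, as on smooth manifolds [15]. Theorem 2 gives a simple result of this kind, which contains the order recovery bound of [8]. If the space is geodesic, we learn both $d$ and $f$ up to the choice of a unit of length (Theorem 3).

### Organization

Section 2 collects the tools we need. Section 3 presents and analyzes the algorithm. Section 4 treats an unknown edge probability function. Section 5 proves the lower bounds, and Section 6 lists open problems.

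## 2 Math Tools

Throughout, $f$ is regular and $n$ is sufficiently large. Unless stated otherwise, $C$ denotes a constant that depends only on $\gamma$ and $\Lambda$ and may change from line to line. We write $\|\cdot\|$ for the spectral norm and $X[Y]$ for the principal submatrix of $X$ indexed by $Y$.

### 2.1 Concentration Bounds

Define
$$\varepsilon(k)=7\sqrt{\frac{\log n}{ck}}+14\,\frac{\log n}{ck}.$$
If $0<t\le1$ and $ckt^2\ge100\log n$, then $\varepsilon(k)\le t$. Bernstein's inequality gives the following.

**Proposition 2.1.** Let $S$ be a sum of $k$ independent Bernoulli variables, each of mean at most $c$. Then $|S-\mathbb ES|\le ck\,\varepsilon(k)$ with probability at least $1-2n^{-20}$.

**Proposition 2.2** ([4, Corollary 3.12 and Remark 3.13]). There is an absolute constant $C_*$ with the following property. Let $X$ be a symmetric matrix of dimension at most $n$. Suppose its entries on and above the diagonal are independent, centered and bounded by $1$, and that $\sum_j\mathbb EX_{ij}^2\le\sigma^2$ for all $i$. Then $\|X\|\le C_*(\sigma+\sqrt{\log n})$ with probability at least $1-n^{-10}$.

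### 2.2 Regular Functions

Put
$$D(x,y)=1-f(d(x,y)),\qquad q=2^{\gamma-1}\Lambda^2,\qquad r_0=(2\Lambda)^{-1/\gamma}.$$
Regularity gives
$$\Lambda^{-1}\bar d^{\,\gamma}\le D\le\Lambda\bar d^{\,\gamma}.\tag{2}$$
Since $\bar d$ is a pseudometric, $D$ satisfies a relaxed triangle inequality:
$$D(x,y)\le q\big(D(x,z)+D(z,y)\big).\tag{3}$$

For $y\in[0,1]$, let $h(y)=\sup\{x\in[0,1]:f(x)\ge y\}$. This is a non-increasing inverse of $f$.

**Proposition 2.3.** Let $x\ge0$, $r>0$ and $y\in[0,1]$. If $f(x+r)-r^\gamma\le y\le f(x-r)+r^\gamma$, then $|h(y)-\min\{x,1\}|\le(1+\Lambda)r$.

*Proof.* Let $\bar x=\min\{x,1\}$. If $\bar x+(1+\Lambda)r<x'\le1$, then $x=\bar x$ and $f(x')<f(x+r)-r^\gamma\le y$. If $x'=\bar x-(1+\Lambda)r\ge0$, then $f(x')\ge f(\bar x-r)+r^\gamma\ge y$. ∎

## 3 Recovering the Distances

**Theorem 1.** There is a randomized polynomial-time algorithm that takes $G,c,\gamma,\Lambda$ and outputs numbers $\hat F_{uv}\in[0,1]$ and $\hat r_u\in(0,1]$. For every pseudometric $d$ and every regular $f$, the following hold with probability at least $1-1/n$.

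(a) For all $u$ and $v$,
$$f\big(d(u,v)+\hat r_u\big)-\hat r_u^{\,\gamma}\ \le\ \hat F_{uv}\ \le\ f\big(d(u,v)-\hat r_u\big)+\hat r_u^{\,\gamma}.$$

(b) For all $u$, we have $\hat r_u\le Cr$ whenever $r$ is admissible at $u$.

When $f$ is known, Proposition 2.3 shows that $h(\hat F_{uv})$ is within $(1+\Lambda)\hat r_u$ of $\bar d(u,v)$.

As in [14, 16], it suffices to find a large cluster of vertices near $u$ and count the edges from $v$ to that cluster. The difficulty is to find the clusters efficiently.

Our main observation is that (3) is a system of linear inequalities that depends neither on the space nor on the particular function $f$. We can therefore fit a matrix satisfying (3) to the data in spectral norm. A small spectral error controls averages over large blocks, and (3) turns small averages into clusters. We then repeat the fit inside smaller and smaller neighborhoods, where the noise has smaller norm.

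Projection onto the set of metrics appears in [7], and triangle inequalities are a familiar part of relaxations for planted partitions [20]. Testing fresh vertices against candidate clusters is also standard [16, 21].

**Lemma 3.1.** Algorithm 1 below chooses a set $W$ that contains each vertex independently with probability at most $1/2$, and reads only the pairs inside $W$. In polynomial time it outputs a list $\mathcal Z$ of at most $n^2$ nonempty sets $Z\subseteq W$, each with a *width* $w(Z)$. With probability at least $1-n^{-4}$:

(i) $D(z,z')\le w(Z)$ for all $Z\in\mathcal Z$ and $z,z'\in Z$.

(ii) For every $u\in V$ and every $r\le r_0$ admissible at $u$, some $Z\in\mathcal Z$ satisfies
$$|Z|\ge N_u(r)/16,\qquad w(Z)\le C_1r^\gamma,\qquad \max_{z\in Z}D(u,z)\le C_1r^\gamma,$$
where $C_1=480q^6\Lambda$.

Sections 3.1 and 3.2 describe the two subroutines. Section 3.3 proves Lemma 3.1, and Section 3.4 deduces Theorem 1.

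We write $B_u(t)=\{z:D(u,z)\le t\}$. For a nonempty set $U$, let $D(x,U)$ be the average of $D(x,z)$ over $z\in U$, and let $e(x,U)$ be the number of edges from $x$ to $U$.

### 3.1 Sharpening a Neighborhood

Let $A$ be the adjacency matrix. Define $E_{xy}=1-A_{xy}/c$ for $x\ne y$ and $E_{xx}=0$, so that $\mathbb EE=D$.

> **Sharpen$(Y)$.** Consider symmetric matrices $X\in[0,1]^{Y\times Y}$ with zero diagonal such that $X_{xy}\le q(X_{xz}+X_{zy})$ for all $x,y,z\in Y$. Find one that minimizes $\|X-E[Y]\|$ to within additive error $1$. Return all sets $\{y\in Y:X_{xy}\le\tau\}$ with $x\in Y$ and $\tau\ge0$.

At most $n^2$ sets are returned. The objective is convex, and the feasible polytope contains every symmetric zero-diagonal matrix whose other entries lie in $[1/3,2/3]$. So the ellipsoid method solves the problem in polynomial time.

**Lemma 3.2.** Let $u\in V$, and let $B\subseteq Y\cap B_u(t)$ satisfy $2\|E[Y]-D[Y]\|+1\le t|B|$. Then Sharpen$(Y)$ returns a set $U$ with $|U|\ge|B|/2$ and $D(u,U)\le15q^3t$.

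*Proof.* The matrix $D[Y]$ is feasible, so $\|X-D[Y]\|\le t|B|$. Hence the averages of $X$ and $D$ over a rectangle $U_1\times U_2$ differ by at most $t|B|/\sqrt{|U_1||U_2|}$.

By (3), $D\le2qt$ on $B\times B$. So the average of $X$ there is at most $3qt$, and some $x\in B$ has row average at most $3qt$ over $B$. Put
$$U=\{y\in Y:X_{xy}\le6qt\},\qquad B'=B\cap U.$$
Markov's inequality gives $|U|\ge|B'|\ge|B|/2$.

The constraints on $X$ give $X\le12q^2t$ on $U\times U$. The average of $D$ over $B'\times U$ is therefore at most $12q^2t+2t\le14q^2t$. Now average the inequality $D(u,y)\le q(D(u,z)+D(z,y))$ over $(z,y)\in B'\times U$. This gives $D(u,U)\le q(t+14q^2t)\le15q^3t$. ∎

The constant $15q^3$ does not depend on the radius of $Y$. This is why losses do not accumulate from one scale to the next.

### 3.2 Transferring a Cluster

Sharpen finds a set that is close to $u$ on average. The next subroutine turns it into a set of fresh vertices that are all close to $u$.

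For $x\notin U$, call the test $(x,U)$ *accurate* if $1-e(x,U)/(c|U|)$ is within $\varepsilon(|U|)$ of its mean $D(x,U)$. Define
$$\mathrm{up}(x,U)=1-\frac{e(x,U)}{c|U|}+\varepsilon(|U|).$$
An accurate test satisfies $D(x,U)\le \mathrm{up}(x,U)\le D(x,U)+2\varepsilon(|U|)$.

> **Transfer$(\mathcal C,S)$**, for a list $\mathcal C$ of nonempty sets disjoint from $S$. If $\mathcal C$ is empty, return nothing. Otherwise, for $x,y\in S$ put
> $$\rho(x,y)=q\min_{U\in\mathcal C}\big(\mathrm{up}(x,U)+\mathrm{up}(y,U)\big).$$
> For each $x\in S$ and each value $\tau$ taken by $\rho(x,\cdot)$, return the set $\{y\in S:\rho(x,y)\le\tau\}$ with width $2q\tau$.

At most $n^2$ sets are returned, however long $\mathcal C$ is.

**Lemma 3.3.** Suppose all tests $(x,U)$ with $x\in S$ and $U\in\mathcal C$ are accurate.

(i) Every returned set $Y$ satisfies $D(y,y')\le w(Y)$ for all $y,y'\in Y$.

(ii) Let $u\in V$ and $a\ge1$. Suppose $B_u(t)\cap S\neq\emptyset$, and some $U\in\mathcal C$ has $D(u,U)\le at$ and $\varepsilon(|U|)\le t$. Then some returned set $Y$ satisfies
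$$B_u(t)\cap S\subseteq Y\subseteq B_u(9q^3at),\qquad w(Y)\le16q^3at .$$

*Proof.* Averaging (3) over $z\in U$, for each $U\in\mathcal C$, shows that $D\le\rho$ on $S\times S$. Another application of (3) gives (i).

For (ii), every $x\in B_u(t)\cap S$ has $\mathrm{up}(x,U)\le q(t+at)+2t\le4qat$. So $\rho\le8q^2at$ on pairs of such vertices. Fix one such $x$ and let $Y=\{y\in S:\rho(x,y)\le8q^2at\}$. This set contains $B_u(t)\cap S$, and it is returned with width at most $16q^3at$. Each $y\in Y$ has $D(u,y)\le q(t+8q^2at)\le9q^3at$. ∎

### 3.3 Proof of Lemma 3.1

We use two large *pools* $V_0,V_1$ and a sequence of *relays* $S_i$. Sharpen runs inside the pools, and the relays carry clusters from one pool to the other. In this way each call to Transfer reads fresh pairs, while each call to Sharpen has a constant fraction of every large ball to work with.

> **Algorithm 1: Cluster Recovery**
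>
> 1. Let $J=\lceil\log_2n\rceil$. Independently, put each vertex in $V_0$ or $V_1$ with probability $1/8$ each, in $S_i$ with probability $2^{-i-3}$ for $0\le i\le J$, and otherwise in no group. Let $W$ be the union of the groups.
> 2. Set $\mathcal C_{J+1}=\emptyset$. For $i=J,J-1,\dots,1$:
>    - $\mathcal R_i\leftarrow$ Transfer$(\mathcal C_{i+1},S_i)$;
>    - $\mathcal Y_i\leftarrow$ Transfer$(\mathcal R_i,V_{i\bmod2})$, together with the set $V_{i\bmod 2}$ itself;
>    - $\mathcal C_i\leftarrow$ all sets returned by Sharpen$(Y)$ for $Y\in\mathcal Y_i$.
> 3. Output $\mathcal Z=$ Transfer$(\mathcal C_1,S_0)$.

Every list has $O(n^4)$ members, so the running time is polynomial.

**Three likely events.** There are at most $n^2$ distinct balls $B_u(t)$. With probability at least $1-n^{-4}$, all of the following hold.

- **(E1)** Every ball $B$ satisfies $c\,\|E[B]-D[B]\|\le C_*\big(\sqrt{\min\{c|B|,\Delta\}}+\sqrt{\log n}\big)$.
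- **(E2)** If a group has selection probability $p$ and a ball $B$ has $p|B|\ge100\log n$, then the group contains at least $p|B|/2$ vertices of $B$.
- **(E3)** Every test made by Transfer is accurate.

Event (E1) follows from Proposition 2.2, and (E2) from the Chernoff bound. For (E3), condition on the groups. Each call to Transfer reads the pairs between one relay and one pool, and no other step reads these pairs. They are therefore independent of the list given to that call. Proposition 2.1 and a union bound give (E3).

Assume these events. Part (i) of the lemma follows from Lemma 3.3(i).

**The scales.** Set $K_1=2430q^9$ and $K=\Lambda^2K_1$. Choose $C_0\ge3200$ so large that $4C_*/\sqrt{C_0}+1/C_0\le1/16$.

Fix $u$ and an admissible $r\le r_0$. Put $t_i=2^i\Lambda r^\gamma$ and $B_i=B_u(t_i)$. Let $i^*$ be the largest index with $t_i\le1$. We have $t_0\le1/2$, and (1) forces $t_0\ge n^{-1/2}$. Hence $1\le i^*\le J$.

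For $0\le i\le i^*$, the radius $s_i=(t_i/\Lambda)^{1/\gamma}$ lies in $[r,1]$. By (2), $|B_i|\ge N_u(s_i)$ and $|B_u(K_1t_i)|\le N_u(Ks_i)$. Applying (1) at $r$ and at $s_i$ gives, respectively,
$$ct_i^2|B_i|\ge4^iC_0\log n,\qquad c^2t_i^2|B_i|^2\ge C_0\min\{c|B_u(K_1t_i)|,\Delta\}.\tag{4}$$
The first inequality and (E2) show that each pool contains at least $|B_i|/16$ vertices of $B_i$, and that $S_i$ contains at least $2^{-i-4}|B_i|$. The first inequality also gives
$$\varepsilon(|B_i|/32)\le t_i,\qquad\varepsilon(2^{-i-4}|B_i|)\le t_i.\tag{5}$$

**Claim.** For $1\le i\le i^*$, some $U\in\mathcal C_i$ has $|U|\ge|B_i|/32$ and $D(u,U)\le15q^3t_i$.

We use downward induction on $i$. We first find $Y\in\mathcal Y_i$ with
$$B_i\cap V_{i\bmod2}\subseteq Y\subseteq B_u(K_1t_i).\tag{6}$$
For $i=i^*$ the whole pool works, because $K_1t_i>1$.

For $i<i^*$, the induction hypothesis gives $U\in\mathcal C_{i+1}$ with $|U|\ge|B_i|/32$ and $D(u,U)\le30q^3t_i$. By (5) and Lemma 3.3(ii), some $R\in\mathcal R_i$ satisfies
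$$B_i\cap S_i\subseteq R\subseteq B_u(270q^6t_i).$$
By (5), $\varepsilon(|R|)\le t_i$. A second application of Lemma 3.3(ii), with $a=270q^6$, gives (6).

The set $Y$ may depend on the edges inside the pool. This does no harm, because $Y$ lies in the fixed ball $B_u(K_1t_i)$ and passing to a submatrix cannot increase the spectral norm. By (4), $c|B_i|\ge1$, so $c^2t_i^2|B_i|^2\ge C_0\log n$. Also $t_i|B_i|\ge C_0$. Thus (E1) and (4) give
$$2\|E[Y]-D[Y]\|+1\le\Big(\frac{4C_*}{\sqrt{C_0}}+\frac1{C_0}\Big)t_i|B_i|\le t_i\,|B_i\cap V_{i\bmod2}| .$$
Lemma 3.2, with $B=B_i\cap V_{i\bmod 2}$, proves the claim.

**The last step.** Apply Lemma 3.3(ii) to the set in $\mathcal C_1$ given by the claim, with $t=t_0$ and $a=30q^3$. We obtain $Z\in\mathcal Z$ with
$$B_0\cap S_0\subseteq Z\subseteq B_u(270q^6t_0),\qquad w(Z)\le480q^6t_0 .$$
Since $|B_0\cap S_0|\ge N_u(r)/16$, this proves (ii). ∎

**Remark 3.4.** With unlimited time, the term $\kappa_u$ can be deleted from (1). Run Sharpen once for each $k$, minimizing instead the largest absolute average of $X-E$ over a $k\times k$ rectangle. Suppose $ckt^2\ge C\log n$. Bernstein's inequality and a union bound over $n^{2k}$ rectangles then bound these averages of $E-D$ by $t/2$. So the averages of $X$ and $D$ differ by at most $t$ on every rectangle with sides at least $k$. With $k=\lceil|B|/2\rceil$, this is all that the proof of Lemma 3.2 uses.

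### 3.4 Proof of Theorem 1

Run Algorithm 1 independently $\lceil20\log n\rceil$ times. With probability at least $1-1/n$:

- every run satisfies Lemma 3.1;
- in every run, all tests $(x,Z)$ with $x\notin W$ and $Z\in\mathcal Z$ are accurate;
- every pair $u,v$ lies outside $W$ in some run.

The second item holds because Algorithm 1 does not read the pairs involved.

Given $u$ and $v$, take a run with $u,v\notin W$. Choose $Z\in\mathcal Z$ to minimize
$$\tau=\mathrm{up}(u,Z)+w(Z)+\varepsilon(|Z|),$$
and put
$$\hat F_{uv}=\min\Big\{1,\frac{e(v,Z)}{c|Z|}\Big\},\qquad \hat r_{uv}=\min\{1,(\Lambda q\tau)^{1/\gamma}\},\qquad\hat r_u=\max_v\hat r_{uv}.$$
If there is no such run, or $\mathcal Z$ is empty, put $\hat F_{uv}=\hat r_{uv}=1$.

It suffices to prove (a) with $\hat r_{uv}$ in place of $\hat r_u$. This is trivial if $\hat r_{uv}=1$. Otherwise, each $z\in Z$ has $D(u,z)\le q(D(u,Z)+w(Z))\le q\tau$, so $d(u,z)\le\hat r_{uv}$ by (2). Hence
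$$f\big(d(u,v)+\hat r_{uv}\big)\le f(d(v,z))\le f\big(d(u,v)-\hat r_{uv}\big).$$
The estimate $\hat F_{uv}$ is within $\varepsilon(|Z|)\le\tau\le\hat r_{uv}^{\,\gamma}$ of the average of the middle term. This proves (a).

For (b), the case $r>r_0$ is trivial since $\hat r_u\le1$. If $r\le r_0$, the set in Lemma 3.1(ii) has $\varepsilon(|Z|)\le r^\gamma$ by (1). Therefore $\tau\le(2C_1+3)r^\gamma$. ∎

### 3.5 Spaces with Landmarks

In a general space, only nearby vertices need distinguish two close points. On a line, every vertex to one side of the pair does so. The following definition captures this advantage.

For $a\in(0,1]$, say that $V$ has *$a$-landmarks* if for all $x,y\in V$ there is a vertex $p$ such that, after possibly exchanging $x$ and $y$,
$$\bar d(z,y)-\bar d(z,x)\ge a\,\bar d(x,y)\qquad\text{whenever } d(z,p)\le a .$$
Write $N(s)=\min_uN_u(s)$ and $a'=\min\{r_0,a/(2\Lambda C_1)\}$.

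**Theorem 2.** Let $\gamma=1$ and let $f$ be $\Lambda$-Lipschitz. Suppose that $V$ has $a$-landmarks, that $a'$ is admissible everywhere, and that $\delta\in(0,1)$ satisfies
$$\min\{c\delta^2N(a'),\ N(\delta),\ c\delta^2N(\delta)^2\}\ge C\log n .$$
Then a polynomial-time algorithm, given $\delta$, estimates every $f(d(u,v))$ to within $C\delta/a$ with probability at least $1-1/n$.

*Proof.* We may assume $\delta/a$ is small, since otherwise the claim is trivial. As before, take a run with $u,v\notin W$. For $x,y\notin W$, let $\sigma(x,y)$ be the maximum of $|e(x,Z)-e(y,Z)|/(c|Z|)$ over those $Z\in\mathcal Z$ with $\varepsilon(|Z|)\le\delta$. By Lemma 3.1(ii), every vertex has such a set entirely within distance $a$ of it. So accurate tests give
$$(a/\Lambda)\,\bar d(x,y)-2\delta\le\sigma(x,y)\le\Lambda d(x,y)+2\delta .$$

Split $V\setminus W$ into $X_1$ and $X_2$ by fair coins. Let $Z_u=\{x\in X_1:\sigma(u,x)\le(\Lambda+2)\delta\}$, and define $Z_v\subseteq X_2$ likewise. Each set lies within distance $C\delta/a$ of its center. By the Chernoff bound, each has at least $N(\delta)/8$ elements. The pairs between them have not been read in this run. By Proposition 2.1, their edge density divided by $c$ is the required estimate. ∎

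Consider $n$ uniform points on a segment of length $L\ge2$, with $f(x)=e^{-x}$ or $1/(1+x)$. If $n\ge CL\log n$, then with high probability there are $\frac1{10}$-landmarks. For $d(x,y)\le1/2$, take $p$ at distance about $1/4$ outside the interval between $x$ and $y$. Otherwise take $p=x$. Moreover $\Delta/c=O((n/L)\log n)$, so $\kappa_u=O(\log n)$ at constant radii.

Theorem 2 therefore applies when $n\ge CL\log n/(c\delta^2)$. It gives all distances up to $1$ with error $O(\delta)$, which is the input required by the ordering algorithm of [8, Section 3.1].

## 4 Recovering the Edge Probability Function

Theorem 1 needs $f$ only to convert $\hat F$ into distances. If $f$ is unknown, some assumption is required, because a concave increasing transform of a metric is again a metric. We assume that the space is *geodesic*: any two points are joined by a path whose length equals their distance. The unit of length still cannot be determined.

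**Theorem 3.** Let the vertices lie in a geodesic space $M$ that contains two points at distance at least $1$. Let $r$ be smaller than a suitable constant. Suppose that $r$ is admissible everywhere, and that every point of $M$ is within $r$ of a vertex.

There is a polynomial-time algorithm, given $r$ but neither $M$ nor $f$, that outputs $\hat d$ and $\hat f$ with the following property. With probability at least $1-1/n$, for some $\lambda=\Theta(1)$,
$$|\lambda\hat d(u,v)-d(u,v)|\le Cr\big(1+d(u,v)\big)\qquad\text{for all }u,v.$$
If $f$ is $\Lambda$-Lipschitz, then also $|\hat f(x)-f(\lambda x)|\le Cr(1+x)$ whenever $0\le\lambda x\le\operatorname{diam}M$.

Calibration by repeated bisection loses a logarithmic factor [11, 16]. We instead read off the binary digits of a length by repeated doubling. As in Hyers' stability theorem [17], the errors then form a geometric series.

*Proof.* Run the algorithm of Theorem 1. Keep one estimate for each unordered pair, and set $\hat F_{xx}=1$. For some $\eta=Cr\ge r$, all pairs satisfy $|h(\hat F_{xx'})-\bar d(x,x')|\le\eta$. The function $h$ is unknown, and our task is to estimate it.

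Put $y_0=1-4^{-\gamma}/(2\Lambda)$ and $\lambda=h(y_0)$. Regularity gives $\lambda_0\le\lambda\le1/4$, where $\lambda_0=(2\Lambda^2)^{-1/\gamma}/4$. We assume $r$ is so small that $\eta\le\lambda_0/100$.

For $y\in[y_0,1]$, write $x\sim_yx'$ if $\hat F_{xx'}\ge y$. Since $h$ is non-increasing,
$$d(x,x')<h(y)-\eta\ \Longrightarrow\ x\sim_yx'\ \Longrightarrow\ d(x,x')\le h(y)+\eta .\tag{7}$$
For every vertex $x$ and point $p\in M$, there is a vertex $x'\sim_yx$ with
$$d(x',p)\le\big(d(x,p)-h(y)\big)_++4\eta .\tag{8}$$
To see this, move from $x$ toward $p$ by $\min\{d(x,p),h(y)\}-3\eta$ and take a nearest vertex. If that amount is negative, take $x'=x$.

**Extracting one digit.** Fix a vertex $o$, and let $y\in[y_0,1]$. Among all walks $o\sim_yx\sim_yz$, choose one minimizing $\hat F_{oz}$, and call the minimum $y'$. Some point of $M$ is at distance $2h(y)\le1/2$ from $o$. Applying (7) and (8) twice gives
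$$|h(y')-2h(y)|\le9\eta .$$
If $y'\ge y_0$, set $b=0$ and $y^+=y'$.

Otherwise $h(y')\ge\lambda$. Let $y''=\max\{\hat F_{oz'}:z'\sim_{y_0}z\}$. By (7) and (8) with $p=o$, $h(y'')$ is within $6\eta$ of $h(y')-\lambda$. Set $b=1$ and $y^+=\max\{y'',y_0\}$. Taking this maximum does not increase the error, since $2h(y)-\lambda\le\lambda$.

In both cases $y^+\in[y_0,1]$ and
$$\big|h(y^+)-(2h(y)-b\lambda)\big|\le15\eta .$$

**Iterating.** Repeat this step $T=\lceil\log_2(1/r)\rceil$ times, obtaining digits $b_1,\dots,b_T$. Put $\hat h(y)=\sum_jb_j2^{-j}$. The error made in step $j$ enters with weight $2^{-j}$, so $|\lambda\hat h(y)-h(y)|\le16\eta$.

**Long distances.** Give each pair $x\sim_{y_0}x'$ the length $\hat h(\hat F_{xx'})+17\eta/\lambda_0$. After multiplication by $\lambda$, this length lies between $d(x,x')$ and $d(x,x')+C\eta$. Let $\hat d$ be the resulting shortest-path metric. Then $\lambda\hat d\ge d$.

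For the upper bound, cut a geodesic from $u$ to $v$ into at most $1+2d(u,v)/\lambda_0$ pieces of length at most $\lambda_0/2$. Move each cut point to a nearest vertex. By (7) this gives an allowed path, and each piece adds error $O(r)$.

**The function.** Let $\hat f(x)=\hat F_{uv}$, where $u,v$ is a pair with $\hat d(u,v)$ closest to $x$. Some pair has true distance within $3r$ of $\lambda x$. So the chosen pair satisfies $|d(u,v)-\lambda x|\le Cr(1+x)$. Theorem 1(a) completes the proof. ∎

This answers the question on missing attributes in [8] for Euclidean attributes. Let $M$ be a convex body of bounded diameter in $\mathbb R^k$. Suppose coordinates are known for $k+1$ vertices that span a simplex of volume $\Omega(1)$. These determine $\lambda$ to within $O(r)$. Differences of squared distances to them then give a linear system for the coordinates of each other vertex, with error $O(r)$.

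## 5 Limits of Recovery

In this section the algorithm may know $f$. Call an algorithm *honest* if it outputs estimates $\hat d(u,v)$ and error bars $\hat e_u$ such that, for every pseudometric, with probability at least $1-1/n$,
$$|\hat d(u,v)-\bar d(u,v)|\le\hat e_u\qquad\text{for all }u,v.$$
Theorem 1 gives an honest algorithm.

Call $u$ *$r$-sparse* if $cr^{2\gamma}N_u(r)\le\log n/(8\Lambda^2)$. For labels $\sigma\in\{0,1\}^V$, define
$$d_\sigma(x,y)=\max\{d(x,y),\ r\cdot\mathbf 1[\sigma_x\ne\sigma_y]\}.$$
This is a pseudometric, being the maximum of two. It is a variant of the folded space discussed heuristically in [16].

**Theorem 4.** Let $c\le1/2$ and $r\le r_0$, and let $d$ be any pseudometric.

(a) Suppose $u$ is $r$-sparse and $N_u(r/2)\ge2$. On a graph generated from $d$, every honest algorithm outputs $\hat e_u\ge r/4$ with probability at least $1-2n^{-1/4}$.

(b) Suppose every vertex $u$ is $r$-sparse and has $N_u(r/2)\ge3$. Generate the graph from $d_\sigma$ with $\sigma$ uniformly random. Any algorithm, even one that knows $d$, estimates all values of $\bar d_\sigma$ with error less than $r/4$ with probability at most $n^{-1/4}$.

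To compare (a) with Theorem 1, suppose $N_u(2s)=O(N_u(s))$ for all $s$. Let $r_u^*$ be the infimum of the radii $r$ with $cr^{2\gamma}N_u(r)\ge\log n$, and suppose $r_u^*\le1/2$. Theorem 1 gives an error bar $O(r_u^*)$, and (a) shows that every honest error bar is $\Omega(r_u^*)$.

In (b), a sample from a space $M$ becomes a sample from $M\times\{0,1\}$, and the measures of balls change by a factor of at most two. This gives the lower bound in the first row of the table in Section 1.1.

For the computational bound we use the *$k$-partite planted clique conjecture* of Brennan and Bresler [5]. Split $kL$ vertices into $k$ known parts of size $L$. Under the null hypothesis each edge appears independently with probability $1/2$. Under the alternative, we also place a clique on one uniformly random vertex from each part. The conjecture implies that, for fixed $\epsilon>0$ and $L^\epsilon\le k\le L^{1-\epsilon}$, no randomized polynomial-time test has error probability tending to zero.

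**Theorem 5.** Assume this conjecture. Let $c=1/2$, and let $f$ be continuous and regular. Fix $a<1$ and $b\ge0$ with $2b<a<b+1/2$. There is a sequence $r=r(n)$ with $r^\gamma=n^{-b-o(1)}$ for which no polynomial-time algorithm has the following guarantee on all pseudometrics: with probability $1-o(1)$,
$$|\hat d(u,v)-\bar d(u,v)|<r/2\qquad\text{for all $v$ and all $u$ with }N_u(0)\ge n^a.$$

Theorem 1 provides exactly this guarantee when $a>b+1/2$. Remark 3.4 provides it in exponential time when $a>2b$.

### 5.1 Proof of Theorem 4

Let $P_\sigma$ be the law of the graph under $d_\sigma$. Let $\sigma^u$ be $\sigma$ with the label of an $r$-sparse vertex $u$ flipped.

The flip affects only pairs $uz$ with $d(u,z)<r$. Their edge probabilities lie in $[c/2,c]$ and change by at most $c\Lambda r^\gamma$. So in either direction, the likelihood ratio has second moment at most
$$(1+4c\Lambda^2r^{2\gamma})^{N_u(r)}\le n^{1/2}.$$
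By Cauchy–Schwarz, every event $\mathcal E$ satisfies
$$P_{\sigma^u}(\mathcal E)\le n^{1/4}P_\sigma(\mathcal E)^{1/2},\qquad P_{\sigma}(\mathcal E)\le n^{1/4}P_{\sigma^u}(\mathcal E)^{1/2}.\tag{9}$$

For (a), take $\sigma=0$, so that $d_\sigma=d$. Choose $v\ne u$ with $d(u,v)\le r/2$, and note that $d_{\sigma^u}(u,v)=r$. By honesty, the event $\hat d(u,v)+\hat e_u<r$ has probability at most $1/n$ under $P_{\sigma^u}$. By (9), it has probability at most $n^{-1/4}$ under $P_\sigma$. Honesty under $P_\sigma$ gives $\hat d(u,v)\le r/2+\hat e_u$ with probability at least $1-1/n$. Together these yield $\hat e_u\ge r/4$.

For (b), let $\mathcal E_\sigma$ be the event that the output is within less than $r/4$ of $\bar d_\sigma$ on all pairs. For fixed $\sigma$, the $n$ events $\mathcal E_{\sigma^u}$ are disjoint. Indeed, given $u\neq u'$, choose $v\notin\{u,u'\}$ within $r/2$ of $u$. Then $d_{\sigma^u}(u,v)$ and $d_{\sigma^{u'}}(u,v)$ differ by at least $r/2$. By (9) and concavity of the square root,
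$$\frac1n\sum_uP_{\sigma^u}(\mathcal E_{\sigma^u})\le n^{1/4}\Big(\frac1n\sum_uP_\sigma(\mathcal E_{\sigma^u})\Big)^{1/2}\le n^{-1/4}.$$
Averaging over $\sigma$ proves (b). ∎

### 5.2 Proof of Theorem 5

We turn a planted clique instance into a latent space graph. Steps 1–3 use known devices: planting diagonals, rejection kernels and rotations [5, 6, 19]. We give the details because the rotation must be chosen so that the result obeys the triangle inequality. As usual, real numbers are sampled and stored to polynomially many bits.

Put $\beta=1/(4\Lambda^2)$, $m=\lceil n^b\log n\rceil$ and $k=\lceil2n^a/(\beta m)\rceil$. Let $L$ be the largest multiple of $m$ with $3kL\le n$. Then $k=n^{a-b-o(1)}$ and $L=n^{1-a+b+o(1)}$. Since $0<a-b<1/2$, the conjecture applies.

**Step 1: supplying the diagonal.** Give each part $3L$ slots, and mark each slot by a fair coin. With probability $1-o(1)$, every part has at least $L$ marks. Place its vertices on marked slots by a uniformly random injection. Form a symmetric $0/1$ matrix as follows. The diagonal records the marks, entries between occupied slots copy the input, and all other entries are fair coins.

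Under the null hypothesis, the matrix is within $o(1)$ in total variation of one with independent fair entries on and above the diagonal.

Under the alternative, let $S$ be the set of clique slots. Compare with the ideal law in which $S$ has one uniform slot in each part, all entries of $S\times S$ equal $1$, and all others are fair. The two laws agree given $S$ and the marks. Ignoring the $o(1)$ failure event, in a part with $j$ marks the ratio of ideal to actual probability is $2j/(3L)$. This ratio has mean $1$ and variance $1/(3L)$. So the total $\chi^2$-divergence is $(1+1/(3L))^k-1=o(1)$.

**Step 2: making the noise Gaussian.** Let $\mu=1/\log n$, and let $\varphi$ be the standard normal density. Replace each $1$ by a sample from $\mathcal N(\mu,1)$. Replace each $0$ by a sample from the density proportional to $(2\varphi(x)-\varphi(x-\mu))_+$, using rejection sampling.

The expression in parentheses is negative only where $x>(\log2)/\mu$, so its negative part has mass $n^{-\omega(1)}$. Thus a fair bit becomes $\mathcal N(0,1)$ up to total variation $n^{-\omega(1)}$.

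Add an independent $\mathcal N(0,1)$ to each diagonal entry. Up to total variation $o(1)$, we now have $\mu\mathbf 1_S\mathbf 1_S^{\mathsf T}+\Xi$, with $S=\emptyset$ under the null hypothesis. Here $\Xi$ is a GOE matrix, with variance $1$ off the diagonal and $2$ on it.

**Step 3: spreading the signal.** Let $R$ be an $m\times m$ matrix of independent Bernoulli$(\beta)$ entries, and put $H_0=(R-\mathbb ER)/(C_2\sqrt m)$. For a large constant $C_2$, with probability $1-o(1)$ we have $\|H_0\|\le1$, and each column of $R$ has at least $\beta m/2$ ones. This follows from Proposition 2.2, applied to the symmetric dilation, and the Chernoff bound.

Let $H$ be block diagonal with blocks $H_0$, each block lying inside one part. The matrix $\tilde H=[\,H\ \ (I-HH^{\mathsf T})^{1/2}\,]$ has orthonormal rows. Pad the matrix of Step 2 to twice its dimension with fresh GOE entries, and conjugate by $\tilde H$. Then pad to dimension $n$ in the same way. This gives $Y=\mu vv^{\mathsf T}+\text{GOE}$, where $v$ is $H\mathbf 1_S$ extended by zeros.

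With a fresh GOE matrix $\Xi'$, put $Y_\pm=(Y\pm\Xi')/\sqrt2$. Each block contains at most one slot of $S$. Hence
$$Y_\pm=\theta\,\xi\xi^{\mathsf T}+\Xi_\pm,\qquad\theta=\frac{\mu(1-\beta)^2}{\sqrt2\,C_2^2\,m},\qquad\xi\in\{1,0,-\beta'\}^n,$$
where $\beta'=\beta/(1-\beta)$ and $\Xi_\pm$ are independent GOE matrices. Under the null hypothesis $\xi=0$. Under the alternative, $T=\{x:\xi_x=1\}$ has size at least $k\beta m/2\ge n^a$.

**Step 4: the metric.** Join distinct $x$ and $y$ if $(Y_+)_{xy}\ge\theta$. Given $\xi$, the edges are independent, with probabilities $\frac12(1-D_{xy})$, where
$$D_{xy}=2\Phi\big(\theta(1-\xi_x\xi_y)\big)-1$$
and $\Phi$ is the normal distribution function. Since $\theta\to0$, there is a unique $d(x,y)\in[0,1]$ with $1-f(d(x,y))=D_{xy}$. Define $r$ by $1-f(r)=2\Phi(\theta(1-\beta'^2))-1$. Then $r^\gamma=\Theta(\theta)=n^{-b-o(1)}$.

We check that $d$ is a pseudometric. It vanishes on $T\times T$, and all vertices of $T$ have the same distance to any other vertex. For every other pair, $1-\xi_x\xi_y\in[1-\beta'^2,\,1+\beta']$. Concavity of $2\Phi-1$ on $[0,\infty)$ and regularity of $f$ give
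$$1-f(r)\le D_{xy}\le\frac{1-f(r)}{1-\beta'}\le(1+\Lambda^{-2})(1-f(r))\le1-f(2r).$$
So all nonzero distances lie in $[r,2r]$, and the triangle inequality holds.

**Step 5: the test.** Run the supposed algorithm on this graph. Consider the at most $n^2$ nonempty sets $U=\{v:\hat d(u,v)\le\tau\}$, as $u$ and $\tau$ vary. Declare that a clique is present if, for one of them, the sum of $(Y_-)_{xy}$ over unordered pairs in $U$ exceeds $|U|\log n$.

Under the null hypothesis, these sets are independent of $Y_-$. The test errs with probability at most $n^2e^{-\log^2n}+o(1)$.

Under the alternative, every $u\in T$ has $N_u(0)\ge n^a$. So $T$ is among the sets with probability $1-o(1)$. Its sum has mean $\theta\binom{|T|}2$ and standard deviation at most $|T|$. Since $\theta|T|=\Omega(k/\log n)$ grows polynomially, the test succeeds with probability $1-o(1)$. This contradicts the conjecture. ∎

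## 6 Conclusions

The two thresholds of the stochastic block model have counterparts in every metric space. The cluster size becomes the number of vertices in a ball, and the number of clusters becomes the growth rate of balls. One convex program, applied from coarse scales to fine ones, reaches the resulting threshold without knowing the space or the edge probability function.

Theorem 5 has two limitations besides its reliance on a conjecture. It takes $c$ constant, and most vertices in its hard instances belong to no large cluster. The cases of small $c$ and of all balls being large contain the planted dense subgraph model and the balanced block model, respectively. For these there is matching evidence from low-degree polynomials [18, 22], but we do not have reductions from planted clique.

It would also be interesting to replace $\log n$ by a constant when only most distances are required, to allow each vertex its own unknown popularity, and to reduce the running time to nearly linear.
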